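\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sn}{\mathfrak{S}_n}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{definition}{\smallskip\noindent{\bf Definition}:}{\smallskip\par}
\newenvironment{example}{\smallskip\noindent{\bf Example}.}{\smallskip\par}
\newenvironment{remark}{\smallskip\noindent{\bf Remark}.}{\smallskip\par}
\newenvironment{proof}{\noindent{\bf Proof}.}{ $\Box$\smallskip\par}

\title{Symmetric valuations and singularities of the isospectral Hilbert
scheme.\footnote{Math. Subject Class. 14C05, 14B05, 14N20}}
\author{Claude}
\date{Autonomous unpublished manuscript}

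\begin{document}
\sloppy
\maketitle

\begin{abstract}
The isospectral Hilbert scheme of $n$ points on a smooth complex surface $X$
is the blow-up of $X^n$ along the big diagonal. We compute the log canonical
threshold of the big diagonal for every $n$. It follows that the isospectral
Hilbert scheme is canonical exactly for $n\le 7$ and log canonical exactly for
$n\le 8$, as conjectured by Scala. The value he conjectured for the threshold
is correct if and only if $n$ is not a triangular number. We also obtain the
log canonical threshold of the divisor of non-reduced subschemes in the
Hilbert scheme of points.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth irreducible complex surface, let $n\ge2$, and let $\II_n$
be the ideal sheaf of the big diagonal in $X^n$, i.e., of the reduced union of
the sets $\{p_i=p_j\}$, $i\neq j$. Let $B^n$ be the blow-up of $\II_n$. Haiman
\cite{haiman} showed that $B^n$ is the isospectral Hilbert scheme: the reduced
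fibre product of $X^n$ and the Hilbert scheme $X^{[n]}$ over the symmetric
power of $X$. The main step in his proof of the $n!$ conjecture is that $B^n$
is normal, Cohen--Macaulay and Gorenstein.

For applications of vanishing theorems one needs to know whether $B^n$ is
canonical or log canonical. This is governed by the log canonical threshold
$\lct(\II_n)$. Locally the big diagonal is an arrangement of linear subspaces
of codimension two. Thresholds are known for hyperplane arrangements
\cite{mustata} and for general arrangements of lines in $\C^3$
\cite{teitler}, but in higher codimension there is no general formula.

Let $d_n$ be the sum of the degrees of the first $n$ monomials in the sequence
$1,x,y,x^2,xy,y^2,x^3,\ldots$ Scala \cite{scala} proved that
$\lct(\II_n)\le(2n-2)/d_n$ and that $B^n$ is canonical for $n\le5$, log
canonical for $n\le7$, and not log canonical for $n\ge9$. He conjectured that
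his bound is always an equality, and that $B^n$ is canonical exactly for
$n\le7$ and log canonical exactly for $n\le8$.

We prove that $\lct(\II_n)$ is equal to
\begin{equation}\label{cn}
c_n=\begin{cases}
\dfrac{3(2k^2+5k-2)}{k(k+2)(2k+1)}&\text{if } n=\dfrac{(k+1)(k+2)}2,\ k\ge1,\\[3mm]
\dfrac{2n-2}{d_n}&\text{otherwise.}
\end{cases}
\end{equation}
This proves the second conjecture. It proves the first one for
$n\ne3,6,10,15,\ldots$ and corrects it for these values of $n$. We also show
that $B^n$ is terminal exactly for $n\le6$ and that the boundary divisor of
$X^{[n]}$ has log canonical threshold $c_n/2$.

No resolution is constructed. By a result of Li and Xu \cite{lixu} it is
enough to test valuations invariant under permutations of the points. Such a
valuation filters the polynomials in two variables by their orders at the $n$
points, and its log discrepancy controls how much this filtration drops under
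differentiation. The argument uses two classical ideas in a valuative form:
uniform position of points, as in Castelnuovo's theory \cite{harris}, and
differentiation along a family, as in \cite{ekl}.

\section{The ideal of the big diagonal and symmetric valuations.}\label{sec1}

The threshold is a local analytic invariant, so until Section~\ref{sec4} we
take $X=\C^2$. Let $L_j=\C(x_1,y_1,\ldots,x_j,y_j)$, $L=L_n$, and let
$p_i=(x_i,y_i)$, regarded as a point of the plane over $L$. For a set
$\lambda$ of $m\le n$ monomials in $x$ and $y$, let
$$
\Delta_\lambda=\det\bigl(\mu(p_i)\bigr)_{\mu\in\lambda,\ 1\le i\le m}
$$
(the sign plays no role). Let $J_m$ be the ideal generated by all
$\Delta_\lambda$ with $\#\lambda=m$. By \cite[Section 3.8]{haiman}, $J_n$ is
the ideal of the big diagonal in $(\C^2)^n$.

A divisorial valuation is a valuation $v=\ord_F$ of $L$, where $F$ is a prime
divisor on a smooth variety $Y$ with a birational morphism to $(\C^2)^n$. Its
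log discrepancy is $A(v)=1+\ord_F K_{Y/(\C^2)^n}$. For an ideal $\mathfrak a$
one has $\lct(\mathfrak a)=\min_v A(v)/v(\mathfrak a)$.

\begin{definition}
A divisorial valuation is {\it symmetric} if it is invariant under the group
$\Sn$ of permutations of $p_1,\ldots,p_n$.
\end{definition}

We use the following result \cite[Section 2]{lixu}. Let $o\in Z$ be a klt
singularity and let $\mathfrak b$ be an ideal cosupported at $o$. Then there
is a projective birational morphism $Y\to Z$, with $Y$ normal, which is an
isomorphism outside $o$ and whose fibre over $o$ is a prime divisor $F$ such
that $(Y,F)$ is plt and $\ord_F$ computes $\lct(\mathfrak b)$. The passage to
a finite cover in the next proof is also taken from \cite{lixu}.

\begin{proposition}\label{sym}
If $A(v)\ge c\cdot v(J_n)$ for every symmetric valuation $v$, then
$\lct(J_n)\ge c$.
\end{proposition}

\begin{proof}
Suppose that $\lct(J_n)<c$. Since $J_n$ is homogeneous, its threshold is
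attained at the origin. Let $\mathfrak m$ be the ideal of the origin and let
$\mathfrak a=J_n+\mathfrak m^N$. One has
$\lct(\mathfrak a)\le\lct(J_n)+2n/N$ by \cite[Theorem 2.9]{dk}. Choose $N$ so
that $\lct(\mathfrak a)<c$.

Let $Z=(\C^2)^n/\Sn$ and let $\mathfrak b$ be the ideal on $Z$ generated by
the products $\prod_{\tau\in\Sn}\tau(f)$, $f\in\mathfrak a$. Taking for $f$ a
general linear combination of generators, one sees that
$v(\mathfrak b)=n!\,v(\mathfrak a)$ for each divisorial valuation $v$. The
quotient map is \'etale in codimension one. Hence $Z$ is klt, and the ratio
$A(v)/v(\mathfrak b)$ does not change when $v$ is restricted to $\C(Z)$
\cite[5.20]{km}.

Take $(Y,F)$ as above for $\mathfrak b$. Let $Y'$ be the normalization of $Y$
in $L$ and let $F'$ be the reduced preimage of $F$. The divisor $K_{Y'}+F'$ is
the pull-back of $K_Y+F$. So $(Y',F')$ is plt and $F'$ is normal
\cite[5.20, 5.51]{km}. It is also connected, being the fibre of
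$Y'\to(\C^2)^n$ over the origin. Thus $F'$ is irreducible. The valuation
$v=\ord_{F'}$ is therefore symmetric, and
$A(v)=\lct(\mathfrak a)\,v(\mathfrak a)<c\cdot v(J_n)$, a contradiction.
\end{proof}

Let $v=\ord_F$ be a symmetric valuation, let $\OO\subset L$ be its ring, and
let $t$ be a uniformizer. Let $T$ be the $\OO$-module of $\C$-derivations $D$
of $L$ such that $v(Df)\ge v(f)$ for all $f\in L$. For $1\le j\le n$ let
$$
\Lambda_j=\{Dp_j:\ D\in T,\ Dp_1=\ldots=Dp_{j-1}=0\}\subset\OO^2,
$$
where $Dp_i=(Dx_i,Dy_i)$. For $u=(u_1,u_2)\in L^2$ and $g\in L[x,y]$ let
$\partial_ug=u_1\,\partial g/\partial x+u_2\,\partial g/\partial y$.

\begin{proposition}\label{lattice}
The numbers $\len(\OO^2/\Lambda_j)$ are non-decreasing in $j$, and their sum
is $A(v)$. If $g\in L_{j-1}[x,y]$ and $u\in\Lambda_j$, then
\begin{equation}\label{der}
v\bigl((\partial_ug)(p_j)\bigr)\ge v\bigl(g(p_j)\bigr).
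\end{equation}
\end{proposition}

\begin{proof}
Let $z_1,\ldots,z_{2n}$ be local parameters at a general point of $F$, with
$F=\{z_1=0\}$. Then $z_1\partial/\partial z_1$, $\partial/\partial z_2$,
\dots, $\partial/\partial z_{2n}$ is a basis of $T$. The determinant of the
embedding $T\to\OO^{2n}$, $D\mapsto(Dp_1,\ldots,Dp_n)$, is $z_1$ times the
Jacobian of the coordinates $x_i,y_i$ with respect to $z$. So $T$ has colength
$A(v)$. Filter $\OO^{2n}$ by the vanishing of the first $j-1$ pairs of
coordinates. The induced graded pieces of $T$ are the modules $\Lambda_j$,
which gives the formula for $A(v)$.

The group $\Sn$ acts on $T$ by conjugation. For the transposition
$\tau=(j,j+1)$ this gives $\tau(\Lambda_{j+1})\subset\Lambda_j$, where $\tau$
acts on $\OO^2$ coordinatewise. This action preserves colengths, whence the
monotonicity. Finally, if $D\in T$ kills $p_1,\ldots,p_{j-1}$ and $Dp_j=u$,
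then $(\partial_ug)(p_j)=D(g(p_j))$. This proves (\ref{der}).
\end{proof}

\section{The filtration on polynomials defined by a symmetric
valuation.}\label{sec2}

Let $n\ge3$ and let $v$ be a symmetric valuation. Exchanging $x$ and $y$ if
necessary, we assume that $a:=v(x_2-x_1)\le v(y_2-y_1)$. Then the equation
$$
\ell_{ij}=y-y_i-\frac{y_j-y_i}{x_j-x_i}\,(x-x_i)
$$
of the line through $p_i$ and $p_j$ has coefficients in $\OO$. By symmetry
there is an integer $\beta\ge0$ such that, for all distinct $i,j,l$,
\begin{equation}\label{ab}
v(x_i-x_j)=a,\qquad v\bigl(\ell_{ij}(p_l)\bigr)=a+\beta .
\end{equation}
We introduce new affine coordinates, with coefficients in $L_3$:
$$
\xi=\frac{x-x_1}{x_2-x_1},\qquad \eta=\frac{\ell_{12}}{\ell_{12}(p_3)}.
$$
By (\ref{ab}), the new coordinates of all the points $p_i$ lie in $\OO$. Let
$\bar p_i$ be their reductions modulo $t$; these are points of the
$(\xi,\eta)$-plane over the residue field. Again by (\ref{ab}), {\it the points
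$\bar p_i$ have distinct $\xi$-coordinates and no three of them are
collinear}.

Let $\Lambda\subset\OO^2$ be the module generated by the vectors $p_i-p_j$. It
is $\Sn$-invariant, it has the basis $\partial/\partial\xi$,
$\partial/\partial\eta$, and its colength is $2a+\beta$. Applying (\ref{der})
to $x-x_1$ and $y-y_1$ gives $\Lambda_2\subset t^a\OO^2$. Applying it to
$x-x_1$ and $\ell_{12}$ gives $\Lambda_j\subset\Lambda$ for $j\ge3$. Let
$b_j=\len(\Lambda/\Lambda_j)$ for $3\le j\le n$, let $b_j=0$ for all integers
$j\le2$, and let $S_m=\sum_{j\le m}b_j$. By Proposition~\ref{lattice} the
sequence $b_j$ is non-decreasing and
\begin{equation}\label{A}
A(v)\ge(2n-2)\,a+(n-2)\,\beta+S_n .
\end{equation}

\begin{definition}
A finite set $\lambda$ of monomials is {\it stable} if it contains all divisors
of its elements and, together with $x^iy^l$, $l>0$, it contains
$x^{i+1}y^{l-1}$. Its {\it degree} is the largest degree of its elements.
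\end{definition}

Let $\lambda$ be a stable set of $m\le n$ monomials. Let $d(\lambda)$ be the
sum of their degrees and let $d'(\lambda)$ be the sum of their degrees in $y$.
The set $\partial\lambda=\{x^iy^{l-1}:\ x^iy^l\in\lambda,\ l>0\}$ is stable. If
$\lambda$ has degree $k$, then $\partial\lambda$ has $m-k-1$ elements, all of
degree less than $k$.

Let $M(\lambda)$ be the free $\OO$-module with the basis $\xi^i\eta^l$,
$x^iy^l\in\lambda$. We filter it by the function
$$
w(g)=\min_{1\le i\le n}v\bigl(g(p_i)\bigr).
$$
Let $t^{w_1},\ldots,t^{w_m}$, $0\le w_1\le\ldots\le w_m$, be the elementary
divisors of the evaluation map $M(\lambda)\to\OO^n$, which is injective since
$\Delta_\lambda\ne0$. Let $e(\lambda)=w_1+\ldots+w_m$, and let $h(\lambda)$ be
the number of positive $w_j$. Thus $h(\lambda)$ is the dimension of the space
of polynomials in $M(\lambda)/tM(\lambda)$ which vanish at all the points
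$\bar p_i$. A stable set with $m\ge3$ contains $\{1,x,y\}$ or $\{1,x,x^2\}$,
and for $m\le2$ one has $h(\lambda)=0$. Therefore
\begin{equation}\label{h3}
h(\lambda)\le\max(0,\,m-3).
\end{equation}
If $\lambda$ has degree $k$ and $n\ge2k+1$, then
\begin{equation}\label{cast}
h(\lambda)\le\binom{k+2}2-(2k+1)=\binom k2 .
\end{equation}
This is Castelnuovo's bound: among $2k+1$ points, no three collinear, any $2k$
lie on a union of $k$ lines which misses the remaining one.

Let $\Sn$ act on $L[x,y]$ through the coefficients. It sends $\xi$ into
$\OO+\OO\xi$ and $\eta$ into $\OO+\OO\xi+\OO\eta$. Since $\lambda$ is stable,
it preserves $M(\lambda)$. It also preserves $w$. This gives the following
{\it uniform position property}: the $j\times j$ minors of the evaluation map
at any fixed $j$ of the points generate the same ideal, which is therefore
$(t^{w_1+\ldots+w_j})$. The monomials $\xi^i\eta^l$ are obtained from the
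monomials of $\lambda$ by a triangular substitution whose diagonal entries
have orders $-(i+l)a-l\beta$. So the case $j=m$ gives
\begin{equation}\label{det}
v(J_m)\le v(\Delta_\lambda)=d(\lambda)\,a+d'(\lambda)\,\beta+e(\lambda).
\end{equation}

\begin{remark}
An arc in $(\C^2)^n$ not contained in the big diagonal is a curve with $n$
smooth branches in the space with coordinates $t,x,y$. The order of $J_n$ along
the arc is the $\delta$-invariant of this curve, and $w(g)$ corresponds to the
least order of the function $g$ on its branches.
\end{remark}

\begin{proposition}\label{markov}
Let $4\le j\le m$, $g\in M(\lambda)$ and $u\in\Lambda$. If $w(g)\ge w_j$, then
$w(\partial_ug)\ge w_j-b_j$.
\end{proposition}

\begin{proof}
The hypotheses are $\Sn$-invariant, so it is enough to estimate the value of
$\partial_ug$ at $p_j$. Since $j\ge4$, the coefficients of $\xi$ and $\eta$
lie in $L_{j-1}$. Reduce the matrix of the evaluation at $p_1,\ldots,p_{j-1}$
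to the diagonal form over the valuation ring $\OO\cap L_{j-1}$. By uniform
position its elementary divisors have orders $w_1,\ldots,w_{j-1}$. We get a
basis $f_1,\ldots,f_m\in L_{j-1}[x,y]$ of $M(\lambda)$ and $\OO$-linear
combinations $\varepsilon_1,\ldots,\varepsilon_{j-1}$ of the evaluations at
$p_1,\ldots,p_{j-1}$ such that $\varepsilon_l(f_i)=0$ for $i\ne l$ and
$v(\varepsilon_l(f_l))=w_l$.

For $i<j$, consider the determinant formed by $f_1,\ldots,f_{j-1}$ and
$\varepsilon_1,\ldots,\varepsilon_{j-1}$, with $\varepsilon_i$ replaced by the
evaluation at $p_j$. It is an $\OO$-linear combination of minors of size $j-1$
of the evaluation map, so its order is at least $w_1+\ldots+w_{j-1}$. Hence
$v(f_i(p_j))\ge w_i$. For $i\ge j$, the determinant formed by
$f_1,\ldots,f_{j-1},f_i$ and by $\varepsilon_1,\ldots,\varepsilon_{j-1}$ and
the evaluation at $p_j$ gives in the same way $v(f_i(p_j))\ge w_j$.

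Write $g=\sum\alpha_if_i$, $\alpha_i\in\OO$. For $i<j$ one has
$v(\varepsilon_i(g))\ge w_j$, i.e., $v(\alpha_i)\ge w_j-w_i$. Thus
$v(\alpha_if_i(p_j))\ge w_j$ for every $i$. It remains to apply (\ref{der}) to
each $f_i$ and to the vector $t^{b_j}u\in\Lambda_j$.
\end{proof}

\begin{proposition}\label{rec}
$$
e(\lambda)\le e(\partial\lambda)+\sum_{m-h(\lambda)<j\le m}b_j .
$$
\end{proposition}

\begin{proof}
Choose a basis $g_1,\ldots,g_m$ of $M(\lambda)$ with $w(g_j)=w_j$. Let $j$ run
over the indices $m-h(\lambda)<j\le m$; by (\ref{h3}) they are at least $4$.
The reductions $\bar g_j$ vanish at all the points $\bar p_i$. No non-zero
linear combination of them is a polynomial in $\xi$ alone, since it would have
degree less than $m\le n$ and $n$ distinct roots. So the polynomials
$\partial\bar g_j/\partial\eta$ are linearly independent, and the polynomials
$\partial g_j/\partial\eta$ form part of a basis of $M(\partial\lambda)$.
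Computing a maximal minor of the evaluation map in this basis and using
Proposition~\ref{markov}, we get
$$
e(\partial\lambda)\ge\sum_j w(\partial g_j/\partial\eta)
\ge\sum_j(w_j-b_j)=e(\lambda)-\sum_jb_j .
$$
\end{proof}

\begin{example}
Let $n\ge6$ and let $v$ be the order of vanishing along the variety of
$n$-tuples of points lying on a conic. Then $a=\beta=0$ and $A(v)=n-5$. For
the set $\lambda$ of monomials of degree at most $2$, Proposition~\ref{rec}
gives $1\le e(\lambda)\le b_6$. By (\ref{A}) and monotonicity, $b_j=0$ for
$j\le5$ and $b_j=1$ for $j\ge6$: five points are free, and each further point
is subject to one condition.
\end{example}

\section{The log canonical threshold of the big diagonal.}\label{sec3}

Let $\lambda_m$ be the set of the first $m$ monomials in the sequence
$1,x,y,x^2,xy,y^2,x^3,\ldots$ It is stable and $d(\lambda_m)=d_m$. Let $c_n$ be
defined by (\ref{cn}).

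\begin{theorem}\label{theo1}
For every $n\ge2$ one has $\lct(\II_n)=c_n$.
\end{theorem}

\begin{remark}
The first values are as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccccc}
n&2&3&4&5&6&7&8&9&10&11\\ \hline
d_n&1&2&4&6&8&11&14&17&20&24\\
c_n&2&\frac53&\frac32&\frac43&\frac65&\frac{12}{11}&1&\frac{16}{17}&
\frac{31}{35}&\frac56
\end{array}
$$
\end{remark}

\begin{proof}
The blow-up of the small diagonal gives a valuation with $A(v)=2n-2$ and
$v(J_n)=d_n$. This is Scala's upper bound. For $n=(k+1)(k+2)/2$ consider the
birational chart with the coordinates
$$
x_1,\quad y_1,\quad \frac{y_2-y_1}{x_2-x_1},\quad
x_i-x_1\ \ (i\ge2),\quad \ell_{12}(p_i)\ \ (i\ge3).
$$
Its morphism to $(\C^2)^n$ has the Jacobian $\pm(x_2-x_1)$. Let $v$ be the
monomial valuation with the weights $0,0,0,k,k+1$ respectively. Then
$A(v)=(2n-2)k+n-2$. One has $\OO[x,y]=\OO[x-x_1,\ell_{12}]$, so $v(J_n)$ is at
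least the sum of the $n$ smallest numbers $ki+(k+1)l$, $i,l\ge0$, counted with
repetitions. These are the numbers with $i+l\le k$, and their sum is
$k(2k+1)n/3$. Hence $A(v)/v(J_n)\le c_n$. Thus $\lct(J_n)\le c_n$ for all $n$.

For $n=2$ the diagonal is smooth of codimension two and the statement is clear.
Let $n\ge3$. By Proposition~\ref{sym} and (\ref{A}), it remains to prove that,
for a symmetric valuation $v$,
\begin{equation}\label{goal}
v(J_n)\le\frac1{c_n}\bigl((2n-2)\,a+(n-2)\,\beta+S_n\bigr).
\end{equation}

Let $\sigma_k=1$ and $\varphi_k=0$ for $k\le3$. For $k\ge4$ let
$$
\sigma_k=\frac{k-1}3+\frac4{3(k+4)},\qquad
\varphi_k=1-\frac{2(k+1)}{k(k-1)}.
$$
The sequence $\sigma_k$ is non-decreasing, and for $k\ge4$ one has
\begin{equation}\label{phi}
1+\frac{k-2}3\,\varphi_k=\frac{k-1}3+\frac4{3k(k-1)} .
\end{equation}

\begin{lemma}\label{lemma1}
Let $\lambda$ be a stable set of degree $k$ with $m\le n$ elements, and let
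$n\ge2k+1$. If $e(\partial\lambda)\le\sigma S_{m-k-1}$ for some $\sigma\ge0$,
then
\begin{equation}\label{step}
e(\lambda)\le\max(\sigma,\ 1+\sigma\varphi_k)\,S_m .
\end{equation}
Moreover, $e(\lambda)\le\sigma_kS_m$.
\end{lemma}

\begin{proof}
For $k\le1$ one has $e(\lambda)=0$. Let $k\ge2$, $q=\binom k2$, and let
$S'=S_m-S_{m-q}$ be the sum of the last $q$ terms of $S_m$. By
Proposition~\ref{rec} and (\ref{cast}), $e(\lambda)\le\sigma S_{m-k-1}+S'$.
Since the sequence $b_j$ is non-decreasing and
$\varphi_k=\max(0,\,1-(k+1)/q)$, one has
$S_{m-k-1}\le S_{m-q}+\varphi_kS'$. This gives (\ref{step}).

The second statement follows by induction on $k$, once we know that
$1+\sigma_{k-1}\varphi_k\le\sigma_k$. For $k\le4$ this is an equality. For
$k\ge5$, by (\ref{phi}),
$$
1+\sigma_{k-1}\varphi_k
=\frac{k-1}3+\frac43\left(\frac1{k(k-1)}+\frac{\varphi_k}{k+3}\right)
=\frac{k-1}3+\frac43\cdot\frac{k-1}{k(k+3)}\le\sigma_k .
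$$
\end{proof}

{\it Non-triangular $n\ge8$.} Write $n=k(k+1)/2+r$, where $1\le r\le k$. Then
$k\ge3$, $n\ge2k+1$, the set $\lambda_n$ has degree $k$, and
$$
d_n=\frac{k^3-k}3+rk,\qquad
d_n-2d'(\lambda_n)=r(k+1-r)\ge k\ge\frac{d_n}{n-1}.
$$
The last inequality holds because $d_n$ is a sum of $n-1$ non-zero degrees,
each at most $k$. Thus $d_n=(2n-2)/c_n$ and $d'(\lambda_n)\le(n-2)/c_n$. By
(\ref{det}) it is enough to show that $e(\lambda_n)\le S_n/c_n$. For
$n=8,9,11$ this follows from Lemma~\ref{lemma1}, since $\sigma_3=1$ and
$\sigma_4=7/6$. In general
$$
\frac1{c_n}=\frac{k-1}3+\frac{(k+2)r+2k-2}{3(k^2+k+2r-2)} .
$$
If $k\ge4$ and $r\ge2$, then
$\bigl((k+2)r+2k-2\bigr)(k+4)\ge4(k^2+k+2r-2)$. So $1/c_n\ge\sigma_k$ and
Lemma~\ref{lemma1} applies again. If $k\ge5$ and $r=1$, then
$\partial\lambda_n$ has degree $k-2$, and $\sigma_{k-2}\le(k-2)/3$. Now
(\ref{step}) and (\ref{phi}) give
$$
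e(\lambda_n)\le\left(\frac{k-1}3+\frac4{3k(k-1)}\right)S_n
\le\left(\frac{k-1}3+\frac1{k+1}\right)S_n=\frac{S_n}{c_n}.
$$

{\it The cases $n=4,5,7$.} For $4\le m\le7$ one has
$e(\partial\lambda_m)=0$. By (\ref{h3}) and (\ref{cast}), $h(\lambda_m)\le1$
for $m=4,5,6$, and hence $h(\lambda_7)\le2$. Proposition~\ref{rec} and
(\ref{det}) give, for the indices not exceeding $n$,
\begin{align*}
v(J_4)&\le4a+\beta+b_4,& v(J_5)&\le6a+2\beta+b_5,\\
v(J_6)&\le8a+4\beta+b_6,& v(J_7)&\le11a+4\beta+b_6+b_7 .
\end{align*}
If $g\in\OO[x,y]$ vanishes at $p_1,\ldots,p_{m-1}$, then
$v(J_m)\le v(J_{m-1})+v(g(p_m))$. Indeed, for $\#\lambda=m-1$ the product
$\Delta_\lambda\cdot g(p_m)$ is the determinant formed by $\lambda$ and $g$,
and so it lies in $J_m\OO$. Taking $g=\ell_{12}\cdot(x-x_3)$,
$\ell_{12}\ell_{34}$ and $\ell_{12}\ell_{34}\ell_{56}$, and using
$v(J_3)\le2a+\beta$, we get a second set of bounds:
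$$
v(J_4)\le4a+2\beta,\quad v(J_5)\le6a+3\beta+b_4,\quad
v(J_7)\le11a+7\beta+b_6 .
$$
Average the two bounds, giving the second one the weight $1/3$, $1/4$ and $1/6$
respectively. The result is
\begin{align*}
v(J_4)&\le\tfrac23\,(6a+2\beta+b_4),\\
v(J_5)&\le\tfrac34\,(8a+3\beta+\tfrac13b_4+b_5),\\
v(J_7)&\le11a+\tfrac92\beta+b_6+\tfrac56b_7
\le\tfrac{11}{12}\,(12a+5\beta+b_6+b_7),
\end{align*}
where the last step uses $b_6\le b_7$. This proves (\ref{goal}) in these cases.

{\it Triangular $n=(k+1)(k+2)/2$.} Let $\lambda^*$ be obtained from
$\lambda_n$ by replacing $y^k$ with $x^{k+1}$. It is stable of degree $k+1$,
and
$$
d_n=\frac{k(k+1)(k+2)}3,\quad d'(\lambda_n)=\frac{d_n}2,\quad
d(\lambda^*)=d_n+1,\quad d'(\lambda^*)=\frac{d_n}2-k .
$$
Let $\theta=\dfrac{2k(k+2)}{3(2k^2+5k-2)}$. One has $0<\theta<1$, and
$\theta\le1/3$ for $k\ge2$. A direct computation gives
$$
d_n+\theta=\frac{2n-2}{c_n},\qquad \frac{d_n}2-k\theta=\frac{n-2}{c_n}.
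$$
(In particular $c_n<(2n-2)/d_n$.) Averaging (\ref{det}) for $\lambda_n$ and
$\lambda^*$, we reduce (\ref{goal}) to
\begin{equation}\label{tri}
(1-\theta)\,e(\lambda_n)+\theta\,e(\lambda^*)\le S_n/c_n .
\end{equation}
For $k=1$ the left hand side is zero by (\ref{h3}). For $k\ge3$ one has
$n\ge2k+3$, and by Lemma~\ref{lemma1} the left hand side is at most
$\frac13(2\sigma_k+\sigma_{k+1})S_n$. For $k=3$ this coefficient is
$19/18<35/31=1/c_{10}$. For $k\ge4$ it is at most
$\frac{k-1}3+\frac19+\frac16<\frac k3<1/c_n$. For $k=2$ one has $\theta=1/3$,
and (\ref{tri}) follows from the next statement.

\begin{lemma}\label{lemma2}
Let $n=6$ and $\lambda^*=\{1,x,y,x^2,xy,x^3\}$. Then
$2e(\lambda_6)+e(\lambda^*)\le\frac52(b_5+b_6)$.
\end{lemma}

\begin{proof}
One has $h(\lambda_5)\le h(\lambda_6)\le1$, and hence $h(\lambda^*)\le2$.
Proposition~\ref{rec} gives
$$
e(\lambda_5)\le b_5,\qquad e(\lambda_6)\le b_6,\qquad
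e(\lambda^*)\le b_5+b_6 .
$$
Let $Q\in M(\lambda_6)$ and $G\in M(\lambda^*)$ be polynomials with
coefficients in $L_5$ which vanish at $p_1,\ldots,p_5$ and are non-zero modulo
$t$. Their coefficients are the $5\times5$ minors of the evaluation at these
points, divided by a minor of the least order. This order is $0$ for $Q$ and at
most $e(\lambda_5)$ for $G$. So, if $\gamma$ is the coefficient of $\eta^2$ in
$Q$, then
$$
v(\gamma)=e(\lambda_5),\qquad e(\lambda_6)=v(Q(p_6)),\qquad
e(\lambda^*)\le b_5+v(G(p_6)).
$$
The conic $\bar Q=0$ is smooth, since no three of the points $\bar p_i$ are
collinear. The polynomial $G$ has degree at most $1$ in $\eta$, so it is not a
multiple of $Q$. Therefore $G=Q\ell+t^sR$ for some $s\ge0$ and
$\ell,R\in\OO[\xi,\eta]$ such that $\deg\ell\le1$, $\deg R\le3$ and $\bar R$
is not divisible by $\bar Q$.

We claim that $s\le2v(\gamma)$, and thus $s\le2b_5$. Suppose not. Write
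$Q=\gamma\eta^2+Q_1(\xi)\eta+Q_0(\xi)$ and $\ell=\alpha\eta+\ell_0(\xi)$. The
coefficients of $\eta^3$ and $\eta^2$ show that $\gamma\alpha$ and
$\gamma\ell_0+\alpha Q_1$ are divisible by $t^s$. The first condition gives
$v(\alpha)>v(\gamma)$, and then the second one gives $\bar\ell_0=0$. So
$\bar\ell=0$ and $\bar G=0$, a contradiction.

If $e(\lambda_6)\le s$, then
$e(\lambda_6)\le\min(2b_5,b_6)\le\frac23(b_5+b_6)$, and the statement follows.
Let $e(\lambda_6)>s$; in particular $\bar p_6$ lies on the conic. We show that
\begin{equation}\label{six}
v(Q(p_6))+v(G(p_6))\le s+b_6 .
\end{equation}
If $R(p_6)$ is a unit, then $v(G(p_6))=s$ and (\ref{six}) holds. Otherwise the
curve $\bar R=0$ meets the conic in six distinct points, hence transversally by
B\'ezout's theorem. Then the Jacobian with respect to $\xi,\eta$,
$$
\Jac(Q,G)=Q\cdot\Jac(Q,\ell)+t^s\Jac(Q,R),
$$
has order $s$ at $p_6$. For a basis $u,u'$ of $\Lambda_6$, the polynomial
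$\partial_uQ\,\partial_{u'}G-\partial_{u'}Q\,\partial_uG$ therefore has order
$s+b_6$ at $p_6$. Now (\ref{der}) gives (\ref{six}). Finally,
$$
2e(\lambda_6)+e(\lambda^*)\le b_6+(s+b_6)+b_5\le3b_5+2b_6
\le\tfrac52(b_5+b_6).
$$
\end{proof}

Thus (\ref{goal}) holds for all $n\ge3$, and Theorem~\ref{theo1} is proved.
\end{proof}

\section{Singularities of the isospectral Hilbert scheme and of the boundary
of the Hilbert scheme.}\label{sec4}

Let $X$ again be an arbitrary smooth irreducible surface. Let
$\pi:B^n\to X^n$ be the blow-up of $\II_n$, and let $E$ be the Cartier divisor
defined by $\II_n\OO_{B^n}$. Let $\rho:B^n\to X^{[n]}$ be the natural finite
morphism, and let $\Gamma\subset X^{[n]}$ be the reduced divisor of non-reduced
subschemes. The divisor $\Gamma$ is irreducible, and its general point
corresponds to one double point and $n-2$ simple points \cite{fogarty}.

Each component of $E$ dominates $\Gamma$. So near its general point $\pi$ is
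the blow-up of a smooth subvariety of codimension two, and $\rho$ has
ramification index two. Since $B^n$ is normal, this gives
\begin{equation}\label{K}
K_{B^n}=\pi^*K_{X^n}+E=\rho^*K_{X^{[n]}}+E,\qquad \rho^*\Gamma=2E .
\end{equation}
In particular the log discrepancy of a divisorial valuation $v$ with respect
to $B^n$ is the integer
$$
A_{B^n}(v)=A(v)-v(\II_n).
$$

\begin{theorem}\label{theo2}
The variety $B^n$ is terminal if and only if $n\le6$, canonical if and only if
$n\le7$, and log canonical if and only if $n\le8$.
\end{theorem}

\begin{proof}
By Theorem~\ref{theo1}, $A(v)\ge c_n\,v(\II_n)$ for all $v$. For $n\le7$ one has
$c_n>1$, so the integer $A_{B^n}(v)$ is positive and $B^n$ is canonical. For
$n=8$ one has $c_n=1$, so $B^8$ is log canonical.

For $n\ge3$ the valuation defined by the small diagonal is exceptional over
$B^n$, since its centre on $X^n$ has codimension greater than two. For this
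valuation $A_{B^n}(v)=2n-2-d_n$. This is $1$ for $n=7$, $0$ for $n=8$, and
negative for $n\ge9$, which proves the three ``only if'' statements.

Let $n\le6$ and let $v$ be exceptional over $B^n$. At a general point of its
centre on $X^n$, let $m_1\ge m_2\ge\ldots$ be the sizes of the groups of
coinciding points. Near this point $\II_n$ is the product of ideals $J_{m_i}$
in disjoint sets of variables. If $m_1\le2$, then $B^n$ is smooth over this
point and $A_{B^n}(v)\ge2$. If $m_1\ge3$, the local threshold is the least of
the thresholds of the factors, that is, $c_{m_1}$, and
$v(\II_n)\ge d_{m_1}$. Therefore $A_{B^n}(v)\ge(c_{m_1}-1)\,d_{m_1}$. For
$m_1=3,4,5,6$ this bound equals $4/3$, $2$, $2$, $8/5$. Thus $A_{B^n}(v)>1$ and
$B^n$ is terminal.
\end{proof}

\begin{remark}
A Gorenstein variety has rational singularities if and only if it is canonical
\cite[5.24]{km}. So $B^n$ has rational singularities exactly for $n\le7$.
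\end{remark}

\begin{theorem}\label{theo3}
For every $n\ge2$ the log canonical threshold of the divisor
$\Gamma\subset X^{[n]}$ is equal to $c_n/2$.
\end{theorem}

\begin{proof}
By (\ref{K}), for a rational number $c>0$ one has
$$
\rho^*\Bigl(K_{X^{[n]}}+\frac c2\,\Gamma\Bigr)=K_{B^n}+(c-1)E
=\pi^*K_{X^n}+cE .
$$
By \cite[5.20]{km}, the pair $(X^{[n]},\frac c2\Gamma)$ is log canonical if and
only if $A(v)-c\cdot v(\II_n)\ge0$ for all divisorial valuations $v$. By
Theorem~\ref{theo1} this means that $c\le c_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dk} J.-P.~Demailly, J.~Koll\'ar. Semi-continuity of complex
singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds.
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 34} (2001), 525--556.

\bibitem{ekl} L.~Ein, O.~K\"uchle, R.~Lazarsfeld. Local positivity of ample
line bundles. J. Differential Geom. {\bf 42} (1995), 193--219.

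\bibitem{fogarty} J.~Fogarty. Algebraic families on an algebraic surface. II.
The Picard scheme of the punctual Hilbert scheme. Amer. J. Math. {\bf 95}
(1973), 660--687.

\bibitem{haiman} M.~Haiman. Hilbert schemes, polygraphs and the Macdonald
positivity conjecture. J. Amer. Math. Soc. {\bf 14} (2001), 941--1006.

\bibitem{harris} J.~Harris. Curves in projective space (with the collaboration
of D.~Eisenbud). Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{km} J.~Koll\'ar, S.~Mori. Birational geometry of algebraic varieties.
Cambridge Tracts in Math. {\bf 134}, Cambridge University Press, 1998.

\bibitem{lixu} C.~Li, C.~Xu. Stability of valuations and Koll\'ar components.
J. Eur. Math. Soc. {\bf 22} (2020), 2573--2627.

\bibitem{mustata} M.~Musta\c{t}\u{a}. Multiplier ideals of hyperplane
arrangements. Trans. Amer. Math. Soc. {\bf 358} (2006), 5015--5023.

\bibitem{scala} L.~Scala. Singularities of the isospectral Hilbert scheme.
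arXiv preprint, 2015.

\bibitem{teitler} Z.~Teitler. Multiplier ideals of general line arrangements in
$\C^3$. Comm. Algebra {\bf 35} (2007), 1902--1913.

\end{thebibliography}

\end{document}
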